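\documentclass[final,reqno]{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Rt}{\operatorname{Re}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Passive perfectly matched layers for time-domain electromagnetic scattering problems do not absorb}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, all passive perfectly matched layers (PMLs) for the three-dimensional Maxwell equations are determined within the class of smooth reciprocal media. The permittivity and the permeability are independent anisotropic tensors with arbitrary passive dispersion, and the layer may have any shape. It is proved that, if such a medium reproduces the free-space solutions in a single ball, then it is obtained from the vacuum by a real, frequency-independent change of coordinates. In particular, it is lossless, so that perfect matching, passivity and absorption are incompatible. Two complementary results are then established without smoothness or reciprocity: one for arbitrary energy-stable formulations of planar and cylindrical layers, and one for conducting layers with discontinuous or polynomial profiles around a bounded domain. The main proof rests on a mixed Green's function, a Carleman estimate derived from the Pestov identity, and a monotonicity argument at two real values of the Laplace variable.
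\end{abstract}

\section{Introduction}

In this paper, we ask whether a perfectly matched layer (PML) for the time-domain Maxwell equations can absorb waves and, at the same time, satisfy an energy inequality. Such a layer would be stable for all times, next to any passive scatterer and under any Galerkin discretization. We show that it does not exist among smooth reciprocal media.

The PML of B\'erenger \cite{Ber} damps outgoing waves without reflecting them. It can be derived by a complex, frequency-dependent stretching of the coordinates \cite{CW}. The resulting material is not passive, since some of its components supply energy to the field. This is a basic obstacle to its analysis in the time domain (see the review \cite{DK}). Energy decay has been proved for constant damping \cite{BJ,BGIK}. For variable damping, other methods have given convergence for circular acoustic layers \cite{Chen} and for waveguides \cite{BK}, and well-posedness for the Maxwell equations in a box \cite{HR}.

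Wei, Yang and Zhang \cite{WYZ,WYZ2} avoided this obstacle by stretching the coordinates with a real map $F$. Their layer has the form
\begin{equation}\label{stretch}
\vep=\mu=F^*I:=(\det DF)\,(DF^TDF)^{-1}.
\end{equation}
It is passive, so the energy method applies and leads to a convergence theorem on a time interval $(0,T)$. However, the medium \eqref{stretch} is lossless. It delays the waves instead of damping them, and the stretching used in \cite{WYZ} grows in proportion to $T$. It is therefore natural to look for a layer that has the advantages of both constructions.

Some evidence against such a layer comes from physics. Sainath and Teixeira \cite{ST} explain why earlier designs of reflectionless absorbers led to media with gain. Cassier, Milton and Welters \cite{CM,CMW} use passivity to bound the bandwidth of quasistatic cloaks. We know of no earlier classification of the reflectionless passive media for the full Maxwell equations.

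Our main result, Theorem \ref{main}, gives this classification. Let $\vep(x,s)$ and $\mu(x,s)$ be passive symmetric tensors which are smooth in $x$ on a connected open set, where $s$ is the Laplace variable. Suppose that the currents in one ball produce the free-space field in that ball. Then $\vep$ and $\mu$ are independent of $s$ and have the form \eqref{stretch}. Thus real coordinate stretching is the \emph{only} passive PML in this class. No geometric symmetry, no relation between $\vep$ and $\mu$, and no bound at the outer boundary is assumed. As a consequence, a fixed smooth reciprocal passive medium that absorbs cannot give a convergent method when the truncation boundary is moved outwards (Corollary \ref{cor}). For nonsmooth layers we do not obtain a classification, but Theorems \ref{cyl} and \ref{rough} exclude absorption in two general situations.

The classification is an anisotropic inverse problem. For scalar equations, the smooth anisotropic Calder\'on problem was recently solved in \cite{OAI}; see also \cite{Cal}. The strategy of continuing a mixed Green's function and transferring solutions through shrinking spheres belongs to that work. We follow it, but use none of its theorems. Here the equations form a system with two unrelated tensors, and the unknown coefficients change with the frequency, so that data at different frequencies concern different media. We deal with the first difficulty by a Carleman estimate for the multipole coefficients of the transfer operator and by two transport equations, one for each helicity channel. For the second we use passivity, which orders the media at two real frequencies.

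The paper is organized as follows. Section \ref{s2} collects the basic tools, and Section \ref{s3} formulates the PML problem for passive media. In Section \ref{s4}, vacuum solutions are transferred into the layer. Section \ref{s5} contains the weighted estimates and a local rigidity theorem. The classification is proved in Section \ref{s6}. Nonsmooth layers are treated in Section \ref{s7}, and Section \ref{s8} gives the conclusions.

\section{Passivity, Carleman estimates and spherical harmonics}\label{s2}

Throughout, the dot product is bilinear, repeated spatial indices are summed, and $\C_+=\{s:\Rt s>0\}$.

\subsection{Passivity}

A $3\times3$ matrix function $\vep(s)$ is \emph{passive} if it is holomorphic in $\C_+$, real for $s>0$, and
\[
\Rt\big(s\vep(s)\xi\cdot\bar\xi\big)\ge0,\qquad s\in\C_+,\ \xi\in\C^3.
\]
This is the Laplace-domain form of the requirement that a material initially at rest never returns more energy than it has received \cite[Chapter 10]{Zem}. Conductivities and the Debye, Drude and Lorentz laws are examples.

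\begin{lemma}\label{mono}
Let $\vep(s)$ be passive and symmetric, and let $0<s_1<s_2$. Then $\vep(s_1)\ge\vep(s_2)$. If $\vep(s_1)=\vep(s_2)$, then $\vep$ is independent of $s$.
\end{lemma}

\begin{proof}
For $\xi\in\R^3$, the representation theorem for positive real functions \cite[Chapter 10]{Zem} gives $\vep(s)\xi\cdot\xi=a+\int_{[0,\infty)}(s^2+t^2)^{-1}d\nu(t)$, with $a\ge0$ and a measure $\nu\ge0$. This is strictly decreasing in $s>0$ unless $\nu=0$. The lemma follows by polarization.
\end{proof}

\subsection{Carleman estimates}

We use the following case of H\"ormander's estimate \cite[Chapter VIII]{Hor}. Its pseudoconvexity condition reduces here to $f''>0$.

\begin{lemma}\label{horm}
Let $\psi(x)=f(\log|x-c|)$ on a closed spherical shell centred at $c$, where $f$ is smooth, $f'\ne0$ and $f''>0$. There are $C$ and $\tau_0$ such that
\[
\tau^3\|e^{\tau\psi}u\|^2+\tau\|e^{\tau\psi}\nabla u\|^2\le C\|e^{\tau\psi}a^{jl}\pa_j\pa_lu\|^2,\qquad\tau\ge\tau_0,
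\]
for all smooth $u$ supported inside the shell and all real symmetric $(a^{jl})$ in a fixed $C^2$ neighbourhood of $I$.
\end{lemma}

We also use two standard consequences of Carleman estimates. They hold for second order systems whose principal part is diagonal, with real, smooth, elliptic entries. Solutions in a connected open set $O$ have the unique continuation property. Moreover, for a compact set $K\subset O$ and a ball $Y\subset O$,
\begin{equation}\label{small}
\|w\|_{L^2(K)}\le C\|w\|_{L^2(Y)}^{\alpha}\|w\|_{L^2(O)}^{1-\alpha}.
\end{equation}
Here $C$ and $\alpha\in(0,1)$ depend only on the sets, the ellipticity and bounds for the coefficients.

\subsection{Spherical harmonics}

Let $H_n$ be the space of harmonic homogeneous polynomials of degree $n$ in $\om\in\R^3$, with the norm $|p|^2=(2n+1)\int_{\mathbb S^2}|p(\om)|^2d\om$. Define $C_j:H_n\to H_{n+1}$ by
\[
C_jp=(2n+1)\om_jp-|\om|^2\pa_{\om_j}p.
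\]
A direct calculation shows that $C_j^*=\pa_{\om_j}$, that $\om_jp=(2n+1)^{-1}(C_j+C_j^*)p$ on $\mathbb S^2$, and that
\begin{equation}\label{comm}
[C_j,C_l]=0,\qquad[C_j^*,C_l]=(2n+1)\delta_{jl}+2(\om_l\pa_{\om_j}-\om_j\pa_{\om_l})\quad\text{on }H_n.
\end{equation}
Let $N$ denote multiplication by $n+3/2$ on $H_n$. Then $C_j$, $C_j^*$ and $[C_j^*,C_l]$ have norms at most $CN$ on $H_n$.

The next lemma is the known finite type property of the conformal Killing operator (cf. \cite{DS}).

\begin{lemma}\label{finite}
For each $n\ge0$ there are an integer $m$ and a differential operator $\mathsf B$ with constant coefficients such that $\mathsf B(C_j\pa_ju)=\pa_3^mu$ for all smooth $H_n$-valued functions $u(x)$.
\end{lemma}

\begin{proof}
Suppose that $\xi_jC_jp=0$ with $0\ne\xi\in\C^3$. Then the irreducible polynomial $\om\cdot\om$ divides $(\xi\cdot\om)p$, hence $p$, and so $p=0$. Thus the maximal minors of the symbol vanish simultaneously only at $\xi=0$. By the Nullstellensatz, the ideal they generate contains a power of $\xi_3$. Cramer's rule then gives $\mathsf B$.
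\end{proof}

For a smooth function $\rho(x)>0$ put
\begin{equation}\label{X}
X=C_j\big(\rho\pa_j+(\pa_j\rho)N\big),\qquad
\nabla^\rho_j=\rho\pa_j+\tfrac32\pa_j\rho-(\pa_l\rho)(\om_j\pa_{\om_l}-\om_l\pa_{\om_j}).
\end{equation}
Norms and adjoints are taken in $L^2(dx;\bigoplus_nH_n)$.

\begin{lemma}\label{pestov}
Let $u$ be smooth, $H_n$-valued and compactly supported. If the sectional curvatures of the metric $\rho^{-2}dx^2$ are at most $-\rho^2$ on the support of $u$, then
\begin{align*}
\|Xu\|^2-\|X^*u\|^2&\ge(2n+1)\big(\|\nabla^\rho u\|^2+n(n+1)\|\rho u\|^2\big),\\
\|X^*u\|&\le CN\|\nabla^\rho u\|.
\end{align*}
\end{lemma}

\begin{proof}
Regard $f=\rho^{3/2}u$ as a function on the unit sphere bundle of $\rho^{-2}dx^2$. The geodesic vector field is
\[
\rho\,\om\cdot\nabla_x-\big(\nabla\rho-(\om\cdot\nabla\rho)\om\big)\cdot\nabla_\om=X_++X_-,
\]
where $X_\pm$ changes the degree by $\pm1$ and $X_+^*=-X_-$. In dimension three, the Pestov identity for a function of degree $n$ reads \cite[Sections 2 and 3]{PSU}
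\[
(2n+2)\|X_+f\|^2-2n\|X_-f\|^2=\|\nabla^hf\|^2-(R\nabla^vf,\nabla^vf).
\]
Here the norms are those of $L^2$ on the sphere bundle, $\nabla^h$ is the horizontal gradient orthogonal to the flow, $\nabla^v$ is the vertical gradient, and $R$ is the curvature operator.

Add $\|X_+f\|^2+\|X_-f\|^2$ to both sides. The full horizontal gradient of $f$, which is $\rho^{3/2}\nabla^\rho u$, then appears on the right. Further,
\[
\rho^{3/2}Xu=(2n+1)X_+f,\qquad\rho^{3/2}X^*u=-(2n+1)X_-f,
\]
and $\int_{\mathbb S^2}|\nabla^vf|^2=n(n+1)\int_{\mathbb S^2}|f|^2$. Multiplication by $(2n+1)^2$ gives the first inequality. The second holds because $X_-f$ is bounded by the full horizontal gradient.
\end{proof}

\section{The PML problem for passive media}\label{s3}

We normalize the vacuum constants to $1$. Let $D\subset\R^3$ be a connected open set, made up of the physical domain and the layer. Let $B$ be a ball in the physical domain.

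A \emph{smooth reciprocal passive medium} is a pair $\vep(x,s),\mu(x,s)$ of symmetric matrices which are passive for each $x\in D$. For each $s>0$ they are required to be positive definite, $C^\infty$ in $x$, and equal to $I$ in $B$. After the Laplace transform, the Maxwell equations for $w=(E,H)$ with zero initial data become
\begin{equation}\label{max}
\cM w:=(\curl H-s\vep E,\ \curl E+s\mu H)=(J,M)\quad\text{in }D.
\end{equation}
For $s>0$, the operator $\cM$ is formally symmetric for the pairing $\langle w,w'\rangle=\int w\cdot w'dx$. The subscript $0$ will refer to the vacuum in $\R^3$.

A \emph{Green operator} is a continuous symmetric map $G:L^2_{\rm comp}(D)^6\to L^2_{\rm loc}(D)^6$ with $\cM G=I$. By symmetry,
\begin{equation}\label{left}
G\cM w=w\quad\text{if }w,\ \cM w\in L^2_{\rm comp}(D)^6.
\end{equation}
This definition allows any well-posed reciprocal condition at the outer boundary. The \emph{perfectly conducting} Green operator always exists. It is obtained by solving
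\begin{equation}\label{pec}
\int_D(s\mu)^{-1}\curl E\cdot\curl E'+s\vep E\cdot E'=\int_D(s\mu)^{-1}M\cdot\curl E'-J\cdot E'
\end{equation}
in the completion of $C_c^\infty(D)^3$ for the norm given by the left-hand side, and setting $H=(s\mu)^{-1}(M-\curl E)$.

We say that the medium is \emph{perfectly matched at $s$} if, for all $J\in C_c^\infty(B)^3$, the electric fields of $G(J,0)$ and $G_0(J,0)$ agree in $B$. A layer that reproduces the time-domain free-space solutions in the physical domain has this property for all $s>0$. In $B$ we have $(0,M)=\cM(0,M/s)-(\curl M/s,0)$ and $sH=M-\curl E$. Hence perfect matching implies that the full $6\times6$ kernels satisfy $G=G_0$ on $B\times B$.

If $\cM w=0$, then $\dive(\vep E)=\dive(\mu H)=0$. Write
\[
\vep^{jl}\pa_j\pa_lE_m=\pa_m(\vep^{jl}\pa_jE_l)-(\pa_m\vep^{jl})\pa_jE_l+\vep^{jl}\pa_j(\pa_lE_m-\pa_mE_l).
\]
Use the divergence equation in the first term and $\curl E=-s\mu H$ in the last, and argue in the same way for $H$. We obtain
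\begin{equation}\label{second}
(\Delta-s^2+q^{jl}\pa_j\pa_l)w=\mathcal B(x,\nabla)w,
\end{equation}
where $q=\vep-I$ on the components of $E$ and $q=\mu-I$ on those of $H$. The operator $\mathcal B$ is of first order. Its coefficients are bounded by $C\max_{|\alpha|\le2}|\pa^\alpha(\vep-I,\mu-I)|$, as long as $s$ and this maximum stay bounded. Thus interior estimates, unique continuation, Lemma \ref{horm} and \eqref{small} all apply to $\cM$. In particular, $G(x,y)$ is smooth for $x\ne y$.

If $\vep=\mu=F^*I$ with $\det DF>0$, then $F$ transforms $\cM$ into $\cM_0$, the fields being pulled back as one-forms \cite{WP}. We write
\[
(F^*G_0)(x,y)=DF(x)^TG_0(F(x),F(y))DF(y),
\]
where $DF$ acts on each $3\times3$ block.

\begin{lemma}\label{flat}
Let the medium be perfectly matched at $s>0$, and let $W$ be open and connected with $B\subset W\subset D$. Let $F:W\to\R^3$ be smooth, with $\det DF>0$, $F(x)=x$ in $B$, and $\vep=\mu=F^*I$ in $W$. Then $F$ is injective and $G=F^*G_0$ on $W\times W$.
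\end{lemma}

\begin{proof}
The set $Z=\{(x,y):F(x)=F(y)\}$ is a closed submanifold of codimension three, so its complement is connected. On this complement both kernels are real analytic in the charts given by $F$. They agree on $B\times B$, and hence outside $Z$. Now $F^*G_0$ is unbounded near each point of $Z$, while $G$ is smooth off the diagonal. So $Z$ is the diagonal. Finally, $G-F^*G_0$ solves the homogeneous equation in each variable. It is therefore smooth, and vanishes.
\end{proof}

\section{Transfer of vacuum solutions into the layer}\label{s4}

Fix $0<s_1<s_2$, and write $\vep_i=\vep(\cdot,s_i)$ and $\mu_i=\mu(\cdot,s_i)$. In this section and the next we work in a coordinate ball centred at $0$. Let $V$ be its intersection with a ball $B(-de_3,d)$, $d>0$. We assume that
\begin{align}
&\vep_i=\mu_i=I\ \text{in }V,\qquad G=G_0\ \text{on }V\times V\ \text{at }s=s_1,s_2,\label{H1}\\
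&\vep_1\ge\vep_2,\qquad\mu_1\ge\mu_2,\qquad(\adj\vep_2)e_3=e_3,\label{H2}
\end{align}
where $\adj\vep=(\det\vep)\vep^{-1}$. The last condition only fixes the coordinates. Our aim is to show that the medium is the vacuum near $0$.

We magnify the coordinates by a large factor $1/\ell$ and keep the same notation. The frequency $s_i$ becomes $k_i=\ell s_i\le1$, and $k$ stands for either value. Let $Q$ be the collection of the four matrices $\vep_i-I$, $\mu_i-I$. Since $Q$ vanishes to infinite order at $0$, on every fixed ball we have
\begin{equation}\label{tiny}
|\pa^\alpha Q|\le C_{\alpha,m}\ell^m\quad\text{for all }\alpha,m.
\end{equation}
For small $\ell$, the convex set $V$ contains $B(-e_3,1)$ and the part of that fixed ball where $x_3<-1/8$.

We write $A\preceq A'$ if $A\le C\ell^{-C}A'$ for all small $\ell$. The constant $C$ is independent of $\ell$ and of the parameters $\tau,n,\eta$ used below. On a fixed ball, the $L^2$ operator norms of $G$ and $G_0$ are $\preceq1$. By interior estimates, so is each derivative of their kernels at a fixed distance from the diagonal.

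Let $c$ be one of the points $(0,0,-1)$, $(1,0,-1)$, $(0,1,-1)$, and put $t_c(x)=\log(2|x-c|)$. Note that $\{t_c<0\}\subset V$. The following lemma uses the duality between unique continuation and quantitative Runge approximation (cf. \cite{RS}).

\begin{lemma}\label{transfer}
Let $\cM',\cM''$ be $\cM,\cM_0$ in either order. Fix $0<\delta\le1/30$, and let $0\le t_*\le4$. If $\cM'v=0$ in $\{t_c<t_*+7\delta\}$, then there is a unique $\tilde v$ with $\cM''\tilde v=0$ in $\{t_c<t_*\}$ and $\tilde v=v$ in $V\cap\{t_c<t_*\}$. Moreover, uniformly in $t_*$,
\[
\|\tilde v\|_{L^2(t_c<t_*)}\preceq\|v\|_{L^2(t_c<t_*+7\delta)}.
\]
\end{lemma}

\begin{proof}
Let $G',G''$ be the corresponding Green operators, and let $\|\cdot\|_{a,b}$ be the $L^2$ norm on $\{a<t_c<b\}$. Let $T\ge10$ be a constant to be chosen. Suppose that $w$ solves either homogeneous system in $\{a<t_c<T\}$, where $a\in\{-\delta,0\}$. Apply Lemma \ref{horm} to \eqref{second}, after a cutoff, with the weights $\mp t_c+\delta t_c^2/T^2$. For $a+\delta\le t\le T-1$ and $\tau\ge\tau_0$ this gives
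\begin{align}
\|w\|_{a+\delta,t}&\le Ce^{\tau(t-a+\delta)}\|w\|_{a,a+\delta}+Ce^{-\tau(T-1-t-\delta)}\|w\|_{T-1,T},\label{plus}\\
\|w\|_{t,T-1}&\le Ce^{-\tau(t-a-2\delta)}\|w\|_{a,a+\delta}+Ce^{\tau(T-t+\delta)}\|w\|_{T-1,T}.\label{minus}
\end{align}
Choose a ball $Y=c+e^TY_0$, with $Y_0$ fixed, inside $\{T<t_c<T+1,\ x_3<-1\}\subset V$.

First let $w=G'\varphi$, with $\varphi$ supported in $\{t_c<0\}$. By \eqref{small},
\[
\|w\|_{T-1,T}\le C\|w\|_{L^2(Y)}^\alpha\|w\|_{T-2,T+1}^{1-\alpha}.
\]
By scaling, $\alpha$ is independent of $T$ once $\ell$ is small. Let $\chi$ be a cutoff which passes from $1$ to $0$ in $\{T-3<t_c<T-2\}$. Then \eqref{left} gives $(1-\chi)w=-G'[\cM',\chi]w$. Together with \eqref{minus}, this shows that
\[
\|w\|_{T-2,T+1}\preceq\|w\|_{T-3,T-2}\preceq e^{4\tau}\big(e^{-\tau T}\|\varphi\|+\|w\|_{T-1,T}\big).
\]
Young's inequality now yields $\|w\|_{T-1,T}\preceq e^{-\tau T}\|\varphi\|+e^{4\tau/\alpha}\|w\|_{L^2(Y)}$.

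Normalize $v$ to have norm one. If $\chi$ passes from $1$ to $0$ in $\{t_*+6\delta<t_c<t_*+7\delta\}$, then $\langle v,\varphi\rangle=\langle[\cM',\chi]v,w\rangle$. Using \eqref{minus} once more, we get
\[
|\langle v,\varphi\rangle|\preceq e^{-\tau(t_*+4\delta)}\|\varphi\|+e^{\tau(T+4/\alpha)}\|G'\varphi\|_{L^2(Y)}.
\]
By the Hahn--Banach theorem and the symmetry of $G'$, there are sources $j_\tau$ supported in $Y$ such that
\[
\|v-G'j_\tau\|_{L^2(t_c<0)}\preceq e^{-\tau(t_*+4\delta)},\qquad\|j_\tau\|\preceq e^{\tau(T+4/\alpha)}.
\]

By \eqref{H1}, $G''j_\tau=G'j_\tau$ in $V$. Apply \eqref{plus} to $w_\tau=G''(j_{\tau+1}-j_\tau)$, with $a=-\delta$ and with the parameter $\tau'=(1+\delta/5)\tau$. We obtain
\[
\|w_\tau\|_{L^2(t_c<t_*)}\preceq e^{\tau'(t_*+2\delta)-\tau(t_*+4\delta)}+e^{-\tau'(T-6)+\tau(T+4/\alpha)}\le2e^{-\delta\tau},
\]
provided $T$ is so large that $(1+\delta/5)(T-6)\ge T+4/\alpha+1$. Hence $G''j_\tau$ converges in $L^2(t_c<t_*)$ along $\tau=\tau_0,\tau_0+1,\dots$. The limit $\tilde v$ has norm $\preceq1$ and equals $v$ in $\{t_c<0\}$. The remaining assertions follow by unique continuation.
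\end{proof}

From now on, $r=|x+e_3|$ and $U=\{r<2\}$.

\begin{lemma}\label{kernel}
Fix $0<\delta_0<1/20$. For small $\ell$ there is a smooth matrix function $\kappa(x,z)$ on $U\times\{|z|<\delta_0\}$ which vanishes for $x\in V$ and satisfies $|\pa_x^\alpha\kappa|\preceq1$ for each $\alpha$. It has the property that
\[
(\mathcal Tv)(x):=v(x)+\int_{|z|<\delta_0}\kappa(x,z)v(x+z)\,dz
\]
solves $\cM\mathcal Tv=0$ in $U$ whenever $\cM_0v=0$ in $\R^3$.
\end{lemma}

\begin{proof}
Let $O=\{|y|<4,\ y_3>-1/4\}$. The map $x\mapsto(t_c(x))_c$ is injective on $\overline O$. So we can fix $\delta$ such that $\max_c|t_c(x)-t_c(y)|>9\delta$ whenever $x,y\in O$ and $|x-y|\ge\delta_0/4$.

For $y\in O$ we define a kernel $K(x,y)$ on six sets of points $x$, two for each $c$, by means of Lemma \ref{transfer}.
\begin{enumerate}
\item[(i)] On $\{t_c(x)<t_c(y)-9\delta\}$, transfer the columns of $G_0(\cdot,y)$ from the ball $\{t_c<t_c(y)-\delta\}$ to solutions for $\cM$.
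\item[(ii)] On $\{t_c(y)+9\delta<t_c(x)<4\}$, transfer the rows of $G(x,\cdot)$ from the ball $\{t_c<t_c(x)-\delta\}$ to solutions for $\cM_0$.
\end{enumerate}
The transfer is linear, bounded and, by uniqueness, independent of the radius. Hence each of these kernels solves the homogeneous equation for $\cM$ in $x$ and for $\cM_0$ in $y$, and has derivatives $\preceq1$. By \eqref{H1}, each equals $G_0(x,y)$ when $x\in V$.

For fixed $y$, the intersection of two of the six sets is invariant under the rotations about a line in the plane $x_3=-1$. Each of its components therefore meets $V$. By unique continuation in $x$, the definitions agree. Thus $K(x,y)$ is well defined for all $x,y\in O$ with $|x-y|>\delta_0/4$.

Let $\chi\in C_c^\infty(|z|<\delta_0)$ equal $1$ for $|z|\le\delta_0/2$. For $x\in U$ with $x_3>-1/6$ put
\[
(\mathcal Tv)(x)=\int K(x,y)\,\cM_0\big(\chi(y-x)v(y)\big)\,dy.
\]
Since $K$ is a vacuum solution in $y$, the integral does not change if $\chi(y-x)$ is replaced by $\chi(y-x')$ with $x'$ near $x$. Hence $\cM\mathcal Tv=0$. With $G_0$ in place of $K$, the integral equals $v(x)$. So we may take $\kappa(x,z)=(K-G_0)(x,x+z)[\cM_0,\chi](z)$, extended by zero to $x_3\le-1/6$.
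\end{proof}

We next apply $\mathcal T$ to exponential solutions. For $\om\in\C^3$ with $\om\cdot\om=1$, let
\[
\mathcal A(\om)(E,H)=(\om\times H,-\om\times E),\qquad\Pi=(\mathcal A^2+\mathcal A)/2.
\]
The field $e^{k\om\cdot x}p$ is a vacuum solution exactly when $\mathcal Ap=p$. Since $\mathcal A^3=\mathcal A$, the matrix $\Pi$ projects onto these vectors. Thus $\mathcal T(e^{k\om\cdot x}\Pi)=e^{k\om\cdot x}(\Pi+a)$, where
\begin{equation}\label{ab}
a(x,\om)=\int\kappa(x,z)e^{k\om\cdot z}dz\;\Pi(\om)=\sum_{n\ge0}\frac{k^n}{(2n-1)!!}\,b_n(x,\om).
\end{equation}
This expansion on $\mathbb S^2$ defines the matrices $b_n$, whose entries lie in $H_n$. Only the Taylor terms of $e^{k\om\cdot z}$ of degree at least $n-2$ contribute to $b_n$. Since $(2n-1)!!\le2^nn!$, it follows that
\begin{equation}\label{b0}
|\pa_x^\alpha b_n|\preceq(4\delta_0)^n,\qquad b_n=0\ \text{in }U\cap V.
\end{equation}
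In particular, \eqref{ab} remains valid for complex $\om$ with $\om\cdot\om=1$.

On sequences $b=(b_n)$, multiplication of $a$ by $k\om_j$ acts as $C_j+k^2L_j$. Here $L_j=(4n^2-1)^{-1}C_j^*$ on $H_n$, which is a bounded operator. With this meaning of $k\om_j$, equation \eqref{second} becomes $\cL b=f$, where
\begin{equation}\label{L}
\cL=\Delta+2k\om\cdot\nabla+q^{jl}(\pa_j+k\om_j)(\pa_l+k\om_l)-\mathcal B(x,\nabla+k\om).
\end{equation}
The source comes from $\Pi$, which has degree two. Therefore
\begin{equation}\label{f}
f_n=0\quad(n>4),\qquad|f_n|\preceq\max_{|\alpha|\le2}|\pa^\alpha Q|.
\end{equation}

\section{Weighted estimates and local rigidity}\label{s5}

By \eqref{b0}, the operator $\mathcal T$ acts within a distance of order $\delta_0$. We now replace this distance by a variable radius $\rho(x)$, and let $\rho$ tend to zero near the origin.

\subsection{The weights and the Carleman estimate}

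For a small constant $\gamma>0$ and for $0<\eta\le1$, put
\[
h_\eta(t)=\eta\log(1+e^{t/\eta}),\qquad\rho=\rho_\eta=\gamma\,h_\eta(2/3-1/r)^{100}.
\]
On the shell $\Sigma=\{1\le r\le2\}$ we have $0<\rho\le\gamma$, and $\rho$ increases with $r$. For $r\ge7/4$ it has a positive lower bound independent of $\eta$. For $r<3/2$ it tends to zero as $\eta\to0$.

\begin{lemma}\label{weight}
If $\gamma$ is small, then for every $\eta$ the following hold on $\Sigma$.
\begin{enumerate}
\item[\rm(i)] $|\pa^\alpha\rho|\le\rho^{0.9}$ for $|\alpha|\le6$.
\item[\rm(ii)] The sectional curvatures of $\rho^{-2}dx^2$ are at most $-\rho^2$.
\item[\rm(iii)] $\|\rho u\|\le\|\nabla^\rho u\|$ for smooth $H_0$-valued $u$ supported in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling from $\eta=1$, we have $|h_\eta^{(j)}|\le C_jh_\eta^{1-j}$. Since $h_\eta<1$ on the relevant range, $|\pa^\alpha\rho|\le C\gamma^{0.1}\rho^{0.9}$. This proves (i).

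The function $h_\eta'/h_\eta$ is decreasing, and is at least $1/2$ for $t\le1/6$. Hence $\lambda:=\pa_r\log\rho=100r^{-2}h_\eta'/h_\eta$ satisfies $\lambda\ge12$ and $(r\lambda)'\le-\lambda$. Consider a plane whose unit normal has radial component $\vartheta$. The formula for a conformal change of metric gives its curvature as
\[
\rho^2\big[(\lambda'+\lambda/r)(1-\vartheta^2)+(2\lambda/r-\lambda^2)\vartheta^2\big]\le-\rho^2.
\]

Finally, $\dive(\rho^{-1}\nabla r)\le-10\rho^{-1}$. Multiply this by $|m|^2$, where $m=\rho^{3/2}u$, and integrate by parts. The result is $\int\rho^{-1}|m|^2\le\int\rho^{-1}|\nabla m|^2$, which is (iii).
\end{proof}

For a sequence $u=(u_n)$ of $H_n$-valued functions define
\[
\cN_\rho(u)=\int\rho^{2.2}\big(|N^{1/2}\nabla u|^2+|N^{3/2}u|^2\big)dx.
\]
To make the weighted sums finite, we use auxiliary sequences $\theta=(\theta_n)$ with
\begin{equation}\label{theta}
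1/2\le\theta_n\le1,\qquad|\theta_{n+1}-\theta_n|\le c_0/(n+1).
\end{equation}
We also write $\theta$ for multiplication by $\theta_n$ on $H_n$. Let $\Lambda$ be multiplication by $\theta_0\cdots\theta_{n-1}\rho^{-n-3/2}$ on $H_n$.

\begin{lemma}\label{carl}
There are constants $c_0,\gamma,C>0$, independent of $\ell$, $\eta$ and $\theta$, with the following property. Suppose that \eqref{theta} holds and that
\begin{equation}\label{Qsmall}
|\pa^\alpha Q|\le\rho^4\quad\text{on }\Sigma,\qquad|\alpha|\le6.
\end{equation}
Then $\cN_\rho(u)\le C\|\rho^2\Lambda\cL\Lambda^{-1}u\|^2$ for every finite sequence $u$ of smooth functions supported in $\Sigma$.
\end{lemma}

\begin{proof}
Conjugation by $\Lambda$ turns $\pa_j$ into $\pa_j+\rho^{-1}(\pa_j\rho)N$, and $C_j$ into $\rho^{-1}C_j\theta$. It turns $L_j$ into $\rho$ times a bounded operator. By \eqref{X} and \eqref{L},
\[
\rho^2\Lambda\cL\Lambda^{-1}=2X\theta+Y+Z,\qquad|Zu|\le C\rho^{1.8}(|\nabla u|+|Nu|).
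\]
All couplings between matrix entries are included in $Z$. The operator $Y$ is a sum of terms $g(x)\Phi\,\pa^\beta$ with $|\beta|\le2$, where $\Phi$ is a product of $2-|\beta|$ factors taken from $N$ and the $C_j\theta$. By Lemma \ref{weight} and \eqref{Qsmall}, the real coefficients $g$ satisfy $|\pa^\alpha g|\le C\rho^{1.8}$ for $|\alpha|\le4$. After a change of $Z$, we may assume that the terms with $|\beta|=2$ form a symmetric operator $Y_2=\pa_jg^{jl}\pa_l$. The operator $X\theta$ is a sum of terms of the same kind, with $|\beta|\le1$ and with $\rho^{0.9}$ in place of $\rho^{1.8}$.

Put $\cE(u)=\|N^{1/2}\nabla^\rho u\|^2+\|\rho N^{3/2}u\|^2$. Since $|\rho\nabla u|\le|\nabla^\rho u|+C\rho^{0.9}|Nu|$, we have $\cN_\rho\le C\cE$. Next,
\begin{align*}
\|X\theta u\|^2-\|(X\theta)^*u\|^2
={}&\sum_n\theta_n^2\big(\|Xu_n\|^2-\|X^*u_n\|^2\big)\\
&+\sum_{n\ge1}(\theta_n^2-\theta_{n-1}^2)\|X^*u_n\|^2.
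\end{align*}
By Lemmas \ref{pestov} and \ref{weight}, the first sum is at least $2c\,\cE(u)$ for an absolute constant $c>0$. The second is at most $Cc_0\cE(u)$ in modulus. We fix $c_0$ so small that
\begin{equation}\label{good}
\|X\theta u\|^2-\|(X\theta)^*u\|^2\ge c\,\cE(u).
\end{equation}

Let $P=2X\theta+Y$. Then $\|Pu\|^2\ge([P^*,P]u,u)$, and it remains to estimate the commutators that contain $Y$ or $Y^*$. By \eqref{comm} and \eqref{theta}, the operators $N$, $C_j\theta$, $\theta C_j^*$ and their mutual commutators are all $O(N)$. So the commutator of a product of $m$ of them with a product of $m'$ of them is $O(N^{m+m'-1})$.

Consequently, the commutators in question are sums of terms $g\Phi\,\pa^\beta$ with $\Phi=O(N^{3-|\beta|})$ and $|g|+|\nabla g|\le C\rho^{2.7}$. Each $\Phi$ shifts the degree by a bounded amount. Terms with $|\beta|=3$ could only come from $[Y_2^*,Y_2]$, which is zero. We integrate by parts once when $|\beta|=2$. The quadratic forms of all these terms are then bounded by
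\[
C\int\rho^{2.7}\big(|N^{1/2}\nabla u|^2+|N^{3/2}u|^2\big)dx\le C\gamma^{0.5}\cN_\rho(u).
\]
Also $\|Zu\|^2\le C\gamma^{1.4}\cN_\rho(u)$. For small $\gamma$, both errors are absorbed by \eqref{good}.
\end{proof}

We fix this $\gamma$. We then fix $\delta_0$ so that $\rho_1\ge8\delta_0$ on $\Sigma$, and $\rho_\eta\ge8\delta_0$ for $7/4\le r\le2$ and all $\eta$. Let $\chi\in C_c^\infty(U)$ equal $1$ for $r\le7/4$. With $b$ given by \eqref{ab}, define
\[
\mathcal K(\eta)=\max_{k=k_1,k_2}\cN_{\rho_\eta}\big(\rho_\eta^{-N}\chi b\big)\in[0,\infty].
\]

\begin{lemma}\label{step}
There is a constant $C_*$ such that the following hold for small $\ell$, with $A=C_*\ell^{-C_*}$. First, $\mathcal K(1)\le A$. Second, suppose that $\mathcal K(\eta)<\infty$, that $\rho_{\eta'}\ge\frac23\rho_\eta$ on $\Sigma$, and that \eqref{Qsmall} holds for $\rho_{\eta'}$. Then $\mathcal K(\eta')\le A$.
\end{lemma}

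\begin{proof}
The first claim follows from \eqref{b0}. For the second, fix $n_0$. Since the harmonic series diverges, there is a sequence \eqref{theta} which equals $1$ for $n\le n_0$ and equals $1/2$ for all large $n$. Form $\Lambda$ with $\rho=\rho_{\eta'}$, and let $u=\Lambda\chi b$.

Since $\mathcal K(\eta)<\infty$, we have $\|u_n\|_{H^1}=O(n(3/4)^n)$ as $n\to\infty$. The terms of $\cL$ that change the degree contain at most one $x$-derivative. So we can apply Lemma \ref{carl} to the truncations of $u$ and pass to the limit. This gives
\[
\cN_\rho(u)\le C\big\|\rho^2\Lambda(\chi f+[\cL,\chi]b)\big\|^2\preceq1.
\]
Here the term with $f$ is estimated by \eqref{f} and \eqref{Qsmall}. The commutator is supported in $r\ge7/4$, and is estimated by \eqref{b0}. The constants do not depend on $n_0$, $\eta$ or $\eta'$. Letting $n_0\to\infty$ completes the proof.
\end{proof}

\subsection{The estimate of the coefficients}

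The next lemma recovers \eqref{Qsmall} from the bound on $\mathcal K$. It is here that passivity enters.

\begin{lemma}\label{coef}
There is $\ell_0>0$, independent of $\eta$, such that $\ell<\ell_0$ and $\mathcal K(\eta)\le A$ imply $|\pa^\alpha Q|\le(\frac23\rho_\eta)^4$ on $\Sigma$ for $|\alpha|\le6$.
\end{lemma}

\begin{proof}
All estimates below are uniform over the pairs $(\ell,\eta)$ with $\mathcal K(\eta)\le A$. We consider families of smooth functions $g$ on $U$ which vanish in $U\cap V$ and satisfy $|\pa^\alpha g|\preceq1$ for each $\alpha$. We write $g\in\cS(\beta)$ if, in addition, $|\pa^\alpha g|\preceq\rho^{\beta'}$ for $1\le r<2$, for each $\alpha$ and each $\beta'<\beta$.

The class $\cS(\beta)$ is preserved by differentiation and by multiplication by powers of $\ell$. Also $\cS(\beta)\cS(\beta_1)\subset\cS(\beta+\beta_1)$. For the families just described, two further rules hold.
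\begin{enumerate}
\item[(a)] If $\pa_3g\in\cS(\beta)$, then $g\in\cS(\beta)$. Indeed, we can integrate upwards from $x_3=-1/2$, and $r$ increases along the path. By Lemma \ref{finite}, an $H_n$-valued $g$ belongs to $\cS(\beta)$ whenever $C_j\pa_jg$ does.
\item[(b)] If $\|g\|_{L^1(r<R)}\preceq\rho(R)^{\beta'}$ for $1\le R\le7/4$ and all $\beta'<\beta$, then $g\in\cS(\beta)$. This follows from the lower bound for $\rho$ in $r\ge7/4$ and from the interpolation inequality $\|\pa^\alpha g\|_\infty\le C\|g\|_{L^1}^{1-\vartheta}\|g\|_{C^m}^\vartheta$ on the ball $\{r<R\}$. Here $\vartheta=(|\alpha|+3)/(m+3)$ and $m$ is large.
\end{enumerate}

\emph{Step 1: a first bound.}
The hypothesis gives $\|b_n\|_{L^2(r<R)}\le A^{1/2}\rho(R)^{n+0.4}$ for $1\le R\le7/4$. Let $a'$ be the sum of the terms with $n<10$ in \eqref{ab}. By (b), $a\in\cS(0.4)$ and $a-a'\in\cS(10)$, uniformly for bounded complex $\om$ with $\om\cdot\om=1$.

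At either frequency write $\dot\vep=\vep-I$, $\dot\mu=\mu-I$ and $\mathbf Q=\operatorname{diag}(-\dot\vep,\dot\mu)$, so that $\cM=\cM_0+k\mathbf Q$. If $\mathcal A(\om)p=p$, then
\begin{equation}\label{first}
e^{-k\om\cdot x}\cM_0\big(e^{k\om\cdot x}ap\big)=-k\mathbf Qp-k\mathbf Qap.
\end{equation}
Let $(e',e'',\nu)$ be any positively oriented orthonormal frame, and put $e=e'+ie''$. Then we may take
\begin{equation}\label{choice}
\om=\nu+te\quad(|t|\le1),\qquad p=(e,ie).
\end{equation}
The vectors $e$ span $\C^3$, so \eqref{first} shows that $Q\in\cS(0.4)$.

Assume now that $Q\in\cS(\beta)$ with $\beta\ge0.4$, and put $\beta_+=\min(\beta+0.4,10)$. We write $\equiv$ for equality modulo $\cS(\beta_+)$. We shall prove that $Q\equiv0$.

\emph{Step 2: two transport equations.}
For a symmetric matrix $S$ put $S^\sharp=(\tr S)I-S$. The map $S\mapsto S^\sharp$ is invertible, and $Se\cdot\bar e=S^\sharp\nu\cdot\nu$.

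With the choice \eqref{choice}, write $a'p=(z_E,z_H)$. For $\sigma=\pm1$ put $z=\sigma z_E+iz_H=\sum_jt^jz_j$. We take the dot product of \eqref{first} with $(\bar e,-i\sigma\bar e)$, and use the identity
\[
\bar e\cdot(\xi\times y)=-i(\xi\cdot\nu)(\bar e\cdot y)+i(\xi\cdot\bar e)(\nu\cdot y)
\]
with $\xi=\nabla+k\om$. Since $\mathbf Qa\equiv0$ and $a\equiv a'$, we obtain
\[
-\big(\nu\cdot\nabla+(1+\sigma)k\big)(\bar e\cdot z)+(\bar e\cdot\nabla+2kt)(\nu\cdot z)\equiv k(\dot\vep-\sigma\dot\mu)^\sharp\nu\cdot\nu.
\]
Both sides are polynomials in $t$, so the congruence holds for each coefficient. Apply $(-\bar e\cdot\nabla/2k)^j$ to the coefficient of $t^j$, and sum over $j$. The terms containing $\nu\cdot z$ cancel. What remains is
\begin{equation}\label{transport}
\big(\nu\cdot\nabla+(1+\sigma)k\big)\varphi\equiv(\dot\vep-\sigma\dot\mu)^\sharp\nu\cdot\nu,\qquad
\varphi=-\frac1k\sum_j\Big(-\frac{\bar e\cdot\nabla}{2k}\Big)^j(\bar e\cdot z_j).
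\end{equation}

The $j$th term of $\varphi$ is a polynomial in $\nu,e,\bar e$, homogeneous of degree $j+1$ both in $e$ and in $\bar e$. The entries of $e\otimes\bar e$ are polynomials in $\nu$. Hence $\varphi$ is a polynomial in $\nu\in\mathbb S^2$ of bounded degree, and we can write $\varphi=\sum\varphi_n$ with $\varphi_n\in H_n$.

The right-hand side of \eqref{transport} has degree at most two. Let $n\ge2$, and suppose that $\varphi_m\equiv0$ for all $m>n$. The component of degree $n+1$ of \eqref{transport} then gives $C_j\pa_j\varphi_n\equiv0$, and so $\varphi_n\equiv0$ by (a). By descending induction, $\varphi\equiv\varphi_0+W\cdot\nu$ for a vector field $W$.

For $\sigma=-1$, the part of \eqref{transport} that is even in $\nu$ gives $(\dot\vep+\dot\mu)^\sharp\equiv\sym\nabla W$. For $\sigma=1$, the odd part gives $2kW\equiv-\nabla\varphi_0$, and the even part gives $(\dot\vep-\dot\mu)^\sharp\equiv\sym\nabla W+2k\varphi_0I$. Taking real parts, we find real vector fields $W_i$ and real functions $\psi_i$ such that
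\begin{equation}\label{two}
(\dot\vep_i+\dot\mu_i)^\sharp\equiv\sym\nabla W_i,\qquad
(\dot\vep_i-\dot\mu_i)^\sharp\equiv\nabla^2\psi_i-4k_i^2\psi_iI,\qquad i=1,2.
\end{equation}

\emph{Step 3: passivity.}
By \eqref{H2}, the matrix $S=(\vep_1-\vep_2)+(\mu_1-\mu_2)$ is nonnegative. By \eqref{two}, $S^\sharp\equiv\sym\nabla(W_1-W_2)$. Let $e_r=\nabla r$, denote the mean over the sphere of radius $r$ by $[\,\cdot\,]$, and put $m(r)=[(W_1-W_2)\cdot e_r]$. We average the radial entry and the tangential trace of the last congruence. Up to errors $\preceq\rho(r)^{\beta'}$, with any $\beta'<\beta_+$, this gives
\[
m'=[\tr S-Se_r\cdot e_r],\qquad2m/r=[\tr S+Se_r\cdot e_r].
\]
Since $S\ge0$, it follows that $(m/r^2)'\preceq\rho^{\beta'}$. Now $m(1)=0$ and $\rho$ is increasing, so we get the upper bound $m\preceq\rho^{\beta'}$. The second identity then yields $0\le[\tr S]\preceq\rho^{\beta'}$. Both summands of $S$ are nonnegative, so (b) shows that
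\begin{equation}\label{nodisp}
\vep_1\equiv\vep_2,\qquad\mu_1\equiv\mu_2.
\end{equation}

\emph{Step 4: conclusion.}
By \eqref{two} and \eqref{nodisp},
\[
\nabla^2(\psi_1-\psi_2)\equiv4(k_1^2\psi_1-k_2^2\psi_2)I.
\]
So the trace-free Hessian of $\psi_1-\psi_2$ belongs to $\cS(\beta_+)$. Apply (a) first to the $H_1$-valued function $\om\cdot\nabla(\psi_1-\psi_2)$, and then to $\psi_1-\psi_2$. We get $\psi_1\equiv\psi_2$. Hence $(k_1^2-k_2^2)\psi_2\equiv0$, that is, $\psi_2\equiv0$.

Now \eqref{two} gives $\dot\vep_2\equiv\dot\mu_2$ and $2\dot\vep_2^\sharp\equiv\sym\nabla W_2$. We have $\adj\vep_2=I+\dot\vep_2^\sharp+\adj\dot\vep_2$, and the last term belongs to $\cS(2\beta)\subset\cS(\beta_+)$. So \eqref{H2} implies that $(\sym\nabla W_2)e_3\equiv0$. By (a), the third component of $W_2$ belongs to $\cS(\beta_+)$, and then so do the other two. Together with \eqref{nodisp}, this proves that $Q\equiv0$.

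After finitely many repetitions we reach $Q\in\cS(10)$. Thus $|\pa^\alpha Q|\le C\ell^{-C}\rho^8$ for $|\alpha|\le6$. Taking the geometric mean of this bound and \eqref{tiny} gives $|\pa^\alpha Q|\le C\ell\rho^4$. The lemma follows.
\end{proof}

\begin{theorem}\label{local}
Under the assumptions \eqref{H1} and \eqref{H2}, we have $\vep_i=\mu_i=I$ near $0$ for $i=1,2$.
\end{theorem}

\begin{proof}
Fix a small $\ell$. The function $\log\rho_\eta(x)$ is continuous on $(0,1]\times\Sigma$. So there is a sequence $1=\eta_0>\eta_1>\cdots\to0$ with $\rho_{\eta_{j+1}}\ge\frac23\rho_{\eta_j}$ on $\Sigma$. By Lemmas \ref{step} and \ref{coef} and induction, $\mathcal K(\eta_j)\le A$ and $|Q|\le\rho_{\eta_j}^4$ on $\Sigma$ for all $j$. Letting $j\to\infty$ gives $Q=0$ in $\{r<3/2\}$, which is a neighbourhood of $0$.
\end{proof}

\section{Classification of the passive PMLs}\label{s6}

We can now prove the main result. As in \cite{LU}, points are identified by the poles of the Green's function.

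\begin{theorem}\label{main}
Let $(\vep,\mu)$ be a smooth reciprocal passive medium in $D$ which is perfectly matched at two values $0<s_1<s_2$. Then there is an orientation-preserving diffeomorphism $F$ of $D$ onto an open subset of $\R^3$, with $F(x)=x$ in $B$, such that
\[
\vep(x,s)=\mu(x,s)=(\det DF)\,(DF^TDF)^{-1}\quad\text{for all }x\in D,\ s\in\C_+.
\]
In particular, the medium has neither dispersion nor loss. If the outer boundary is perfectly conducting, then $\R^3\setminus F(D)$ has measure zero and $\int_D\det\vep\,dx=\infty$.
\end{theorem}

\begin{proof}
Consider the pairs $(W,F)$ which satisfy the hypotheses of Lemma \ref{flat} at both $s_1$ and $s_2$. The identity on $B$ is such a pair. By Zorn's lemma, there is a maximal one. Suppose that $W\ne D$.

The matrix $g=\adj\vep_2$ transforms as a Riemannian metric, and $g=DF^TDF$ is flat in $W$. Choose $p\in W$ close to a point of $D\cap\pa W$. Let $x_0$ be a point of $D\setminus W$ nearest to $p$ for this metric, and let $d$ be its distance. We may assume that $d$ is less than the injectivity radius at $p$. In positively oriented normal coordinates at $p$, we have $g=I$ on $B(0,d)$, and we may take $x_0=de_3$.

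The map $(x',x_3)\mapsto\exp_{(x',0)}(x_3e_3)$ is the identity on $B(0,d)$. It therefore defines coordinates near $x_0$, and in them $ge_3=e_3$ by the Gauss lemma. Move the origin to $x_0$, and let $V$ be the part of the ball that lies in a small coordinate ball about $x_0$. On $V$ the map $F$ is a rigid motion. Hence Lemma \ref{flat} gives \eqref{H1}, and Lemma \ref{mono} gives \eqref{H2}.

By Theorem \ref{local}, this rigid motion defines a map $F_0$ on a smaller ball $W_0$ about $x_0$, with $\vep_i=\mu_i=F_0^*I$ there. After shrinking $W_0$, choose a ball $B'\subset B$ that is disjoint from $W_0$ and $F_0(W_0)$. By analytic continuation from $V\cap W_0$,
\[
G(x,y)=DF_0(x)^TG_0(F_0(x),y),\qquad x\in W_0,\ y\in B'.
\]
For $x\in W\cap W_0$, the same formula holds with $F$, by Lemma \ref{flat}. The two expressions continue analytically in $y$, so their poles $F_0(x)$ and $F(x)$ coincide. Thus $F$ extends to $W\cup W_0$, which contradicts maximality.

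Hence $W=D$, and $F$ is injective by Lemma \ref{flat}. Since $\vep_1=\vep_2$ and $\mu_1=\mu_2$, Lemma \ref{mono} shows that the coefficients are independent of $s$.

Finally, let the boundary be perfectly conducting. Choose a real $J$, supported in a smaller ball inside $B$, such that $v=G_0(J,0)$ is not identically zero outside that ball. By \eqref{pec} and Lemma \ref{flat},
\[
s_1\int_{F(D)}|v|^2=-\int_BJ\cdot E=s_1\int_{\R^3}|v|^2.
\]
The field $v$ is analytic outside the smaller ball, so $\R^3\setminus F(D)$ is a null set. Since $\det\vep=\det DF$, the last claim follows.
\end{proof}

\begin{corollary}\label{cor}
Let $(\vep,\mu)$ be a smooth reciprocal passive medium in $D$. Truncate it by a perfect conductor on the boundaries of open sets $D_j\supset B$ that increase to $D$. Suppose that, at two values $s>0$ and for each $J\in C_c^\infty(B)^3$, the electric fields of the truncated problems converge weakly in $L^2(B)^3$ to the free-space field. Then the medium has the form \eqref{stretch} and is lossless.
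\end{corollary}

\begin{proof}
By \eqref{pec}, the Green operators of the truncated problems are bounded on $L^2(K)$, uniformly for large $j$, for each compact $K\subset D$. A subsequence converges weakly to a Green operator in $D$, for which the medium is perfectly matched. Theorem \ref{main} applies.
\end{proof}

\begin{remark}{\rm
Conversely, \eqref{stretch} is passive and perfectly matched whenever $F$ is a diffeomorphism of $D$ onto $\R^3$ that fixes $B$ pointwise. Passivity cannot be omitted from Theorem \ref{main}, as B\'erenger's layer shows. Reciprocity is also needed for the classification. Rotating $(E,H)$ by an angle $\vartheta(x)$ that vanishes in $B$ gives the nonsymmetric medium $\vep=\mu=I-s^{-1}\nabla\vartheta\times$. It is passive and perfectly matched, and it is again lossless.}
\end{remark}

\section{Layers with nonsmooth coefficients}\label{s7}

In this section we exclude absorption in two situations without smoothness or reciprocity. Both proofs use sources that radiate little or no energy.

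We first let the physical domain be $\Omega=\Omega'\times\R$, with $\Omega'\subset\R^2$ open. This includes half-spaces, slabs, wedges and cylinders. Let $S_0(t)$ be the unitary Maxwell group on $L^2(\R^3)^6$. The layer may be any linear autonomous system with a nonincreasing energy, with arbitrary auxiliary variables. The result is in the spirit of Arov's theory of passive realizations \cite{Arov}.

\begin{theorem}\label{cyl}
Let $\mathcal H$ be a Hilbert space that contains $\mathcal H_0=L^2(\Omega)^6$ isometrically, and let $P_0$ be the orthogonal projection onto $\mathcal H_0$. Let $S(t)$ be a strongly continuous contraction semigroup on $\mathcal H$ such that $P_0S(t)g=(S_0(t)g)|_\Omega$ for $g\in\mathcal H_0$ and $t\ge0$. Then $\|S(t)g\|=\|g\|$ for all $g\in\mathcal H_0$ and $t\ge0$.
\end{theorem}

\begin{proof}
For $f\in L^1(\R;\mathcal H_0)$ let $u(t)=\int_{-\infty}^tS(t-t')f(t')dt'$, and define $u_0$ in the same way from $S_0$. The function $\|u(t)\|^2-2\Rt\int_{-\infty}^t(f,u)$ is nonincreasing, and its analogue for $u_0$ is zero. By hypothesis, $(f,u)=(f,u_0)$. So the dissipated energy
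\[
d_t(f)=\|u_0(t)\|^2-\|u(t)\|^2
\]
is nonnegative and nondecreasing in $t$.

Take $f=h(t)g$. Here the Fourier transform of $g\in\mathcal H_0$ in $x_3$ is supported in $|\xi_3|\ge a>0$, and $\hat h\in C_c^\infty(a/2,a)$. The time frequencies of $S_0(t)g$ lie in $\{0\}\cup\{|\lambda|\ge a\}$. Hence $\|u_0(t)\|\to0$ as $t\to\infty$, and so $d_0(f)=0$.

As $a$ varies, these $g$ are dense in $\mathcal H_0$. For each $a$, the restrictions of these $h$ are dense in $L^1(-\infty,0)$. Indeed, a bounded function supported in a half-line is zero if its Fourier transform vanishes on an interval. Now $d_0$ is a continuous nonnegative quadratic form on $L^1(-\infty,0;\mathcal H_0)$, so its null set is a closed subspace. It follows that $d_0=0$. To finish, let $f=h(\cdot)g$, where $h$ approximates the Dirac mass at $-t$.
\end{proof}

For bounded $\Omega$ this abstract statement is false. A counterexample is the compression of $S_0(t)$ to the orthogonal complement of an outgoing subspace \cite{LP}. One must therefore use the Maxwell equations in the layer, as in Theorem \ref{main}. The next result covers conductivities with a jump or a polynomial profile.

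\begin{theorem}\label{rough}
Let $\Omega$ be a bounded Lipschitz domain with $\overline\Omega\subset D$. Let $\vep,\mu$ be passive, measurable in $x$, and equal to $I$ in $\Omega$. Assume that at $s=1$ they are locally bounded, with locally uniformly positive symmetric parts. Assume also that, for some $c>0$ and $m\ge1$,
\[
\Rt(s\vep\xi\cdot\bar\xi)\ge c\,\dist(x,\Omega)^m|\xi|^2,\qquad s\in\C_+,
\]
in a neighbourhood $O$ of a point of $\pa\Omega$. Then there is a current $J\in C_c^\infty(\Omega)^3$ for which \eqref{max}, with $M=0$, has no solution in $L^2_{\rm loc}(D)^6$ that is holomorphic in $s\in\C_+$, agrees in $\Omega$ with the free-space solution, and satisfies the energy inequality
\begin{equation}\label{energy}
\Rt\int_D(s\vep E\cdot\bar E+s\mu H\cdot\bar H)\le-\Rt\int_DJ\cdot\bar E.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that such a solution exists for every $J$. After a translation, there is a ball $B(0,R)\subset\Omega$ that touches $\pa\Omega$ at a point $x_0\in O$. We shrink $O$ to a small ball about $x_0$, and put $x_n=(1-1/n)x_0$.

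For large $n$, choose $p\in H_n$ such that $Z=x\times\nabla p$ has its maximum modulus on $\mathbb S^2$ at $x_0/R$, equal to $1$. Fix $0\le g\in C_c^\infty(R/4,R/2)$, $g\ne0$, and take $J=c_ng(|x|)Z(x/|x|)$. This current is divergence free and orthogonal to all polynomials of degree less than $n$. Its free-space field is $E_0=-s\Phi_s*J$, where $\Phi_s=e^{-s|x|}/(4\pi|x|)$. At $s=1$ and for $|x|>R/2$,
\[
E_0=-c_n\,\mathsf k_n(|x|)\,Z(x/|x|)\int\mathsf i_n(t)g(t)t^2dt,
\]
where $\mathsf i_n$ and $\mathsf k_n$ are the modified spherical Bessel functions. The function $e^t\mathsf k_n(t)$ is decreasing, and
\[
\mathsf i_n(t)\ge t^n/(2n+1)!!,\qquad\mathsf k_n(t)\ge(2n-1)!!\,e^{-t}t^{-n-1}.
\]
Choose $c_n>0$ so that $|E_0(x_n)|=1$ at $s=1$. Then $c_n\le C^n$. By interior estimates, $|E_0|+|H_0|\le Cne^{-|x|}$ for $|x|\ge R$. Subtract the integral over $B(0,R)$ from both sides of \eqref{energy}. This shows that $w=(E,H)$ satisfies $\|w\|_{L^2(O\setminus B(0,R))}\le Cn$ at $s=1$.

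The right-hand side of \eqref{energy} equals $\Rt\big(s\int(\Phi_s*J)\cdot\bar J\big)$. It is continuous and at most $C^n$ on the half-disc $\{|s|\le2,\ \Rt s\ge0\}$. On the diameter $s=i\lambda$ it equals
\[
\frac{\lambda^2}{16\pi^2}\int_{\mathbb S^2}|\hat J(\lambda\om)|^2d\om\le\frac{C^n}{(n!)^2}.
\]
The logarithm of $\int_O\dist(x,\Omega)^m|E|^2$ is subharmonic in $s$. By the two-constants theorem, this integral is at most $C^n(n!)^{-c'}$ at $s=1$, for some $c'>0$.

From now on $s=1$. Let $t=n^{-j}$, with $j$ arbitrary. Then $E$ is $O(n^{-\infty})$ in $L^2(O\cap\{\dist(\cdot,\Omega)>t\})$. The identity $\int\chi^2\mu H\cdot\bar H=-\int E\cdot\curl(\chi^2\bar H)$ gives the same for $H$ where the distance exceeds $2t$, in a smaller ball $O'$ about $x_0$. The rest of $O'\setminus\Omega$ has measure $O(t)$. Hence
\begin{equation}\label{L1}
\|w\|_{L^1(O'\setminus\Omega)}=O(n^{-\infty}).
\end{equation}

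Thus $\cM_0w$ is $O(n^{-\infty})$ in $L^1(O')$. Let $\tilde w$ be the convolution of $w$ with a nonnegative radial mollifier of radius $R/(2n)$. Then $\cM_0\tilde w$ is $O(n^{-\infty})$ near $x_0$, with all its derivatives. So $\tilde w$ differs by $O(n^{-\infty})$ from a vacuum solution $v$ on the ball $B(x_0,4R/n)$.

On this ball $v$ is bounded in $L^2$ by a power of $n$. Here we use the bound on $w$ outside $B(0,R)$, and the fact that $\mathsf k_n(R-5R/n)\le C\mathsf k_n(R)$. Since $\Omega$ is Lipschitz, the same ball contains a ball of radius $c''/n$ outside $\Omega$. If the radius of the mollifier is reduced to $c''/(2n)$, then \eqref{L1} shows that $v=O(n^{-\infty})$ on the concentric ball of half the radius. After rescaling by $n$, \eqref{small} gives $\tilde w(x_n)=O(n^{-\infty})$. On the other hand, the mean value property for $\Delta-1$ gives $|\tilde w(x_n)|\ge|w(x_n)|\ge1$. This is a contradiction.
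\end{proof}

\section{Conclusions}\label{s8}

In this paper, the smooth, reciprocal and passive PMLs for the three-dimensional Maxwell equations have been classified. They are real coordinate stretchings of the vacuum, and none of them absorbs energy. Within this class, the lack of passivity of B\'erenger's layer and the lack of damping of the layer in \cite{WYZ} cannot be removed by a better choice of the material law. Absorption has also been excluded for every energy-stable formulation of a planar or cylindrical layer, and for rough layers around a bounded domain whose conductivity vanishes at most to finite order at some point of the interface.

The results concern exact matching, and they do not exclude passive layers with a small reflection. A sharp lower bound for that reflection is not obtained here. The classification of piecewise smooth, nonreciprocal and bianisotropic layers also remains open.

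\end{document}
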